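\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bd}{\partial}
\newcommand{\stm}[2]{\medskip\noindent{\bf(#1)}\ {\it #2}\medskip}

\title{THE NUMBER OF TOPOLOGIES\\ IN THREE-DIMENSIONAL LATTICE GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
It is proved that the number of closed oriented $3d$ manifolds which can be
glued from at most $N$ tetrahedra and have Heegaard genus at most $g$ is
$\exp\Theta(N+g\ln g)$, with absolute constants. At fixed genus, and in fact
for all $g\le N/\ln N$, the number of topologies thus grows exponentially, at
a rate bounded independently of $g$. This answers, with the Heegaard genus in
place of the Betti number, the question on the number of topologies in a given
volume on which Boulatov's topological expansion rests. For any finite gauge
group and for $SU_q(2)$, the sum over topologies contributes only an
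exponential factor to each order of the genus expansion. The number of
triangulations of a single manifold is not estimated.
\end{abstract}

\section{Introduction}

Random surfaces are tractable largely because of one counting estimate: there
are at most $c^N N^{2g}$ maps with $N$ edges on a surface of genus $g$. All
orders of the topological expansion of a matrix model therefore converge in a
common disc, and the factorial divergence is confined to the sum over genera.
In three dimensions there is an additional difficulty. One value of a
numerical invariant is usually shared by infinitely many manifolds, so that
each order of such an expansion still contains a sum over topologies.

Boulatov met this difficulty in his model of $3d$ lattice gravity
\cite{Boul}. Up to symmetry factors, its free energy is
\begin{equation}
\ln Z=\sum_{T}\lambda^{N}\Delta^{N_0-1}I(T),
\label{Z}
\end{equation}
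where $T$ runs over connected oriented gluings of $N$ tetrahedra and $N_0$ is
the number of vertices. For a finite gauge group $G$ one has $\Delta=|G|$ and,
on manifolds, $I=|{\rm Hom}(\pi_1,G)|$. For $SU_q(2)$ at a root of unity,
$\Delta$ is the sum of the squared quantum dimensions and $I$ is the
Turaev-Viro invariant normalized by $I(S^3)=1$. He proposed to arrange
(\ref{Z}) by the Betti number, which requires each order to be exponentially
bounded. He took from simulations that one topology contributes exponentially
many complexes, and expected the rate not to depend on the topology. What
remained was to count the topologies that fit into a given volume, and he
noted that a classification finer than the Betti number might be needed.

The bounds obtained since then are factorial. Up to exponential factors, there
are at most $N^{N/3}$ coloured triangulations of homology spheres \cite{Riv}.
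This was improved to $N^{N/6}$, which is the true order for all orientable
manifolds together \cite{CP}. An exponential bound at fixed homology was
asserted in \cite{Boul98}, but later work treats the problem as open
\cite{Riv,ALSY}. Exponential bounds are known for special classes of
triangulations \cite{DJ,BZ}; see \cite{DP} for the sphere. Coloured tensor
models have an expansion whose orders converge, but its parameter is not a
topological invariant and each order contains only finitely many manifolds
\cite{Gurau,CCDG}. The closest work is that of Lackenby and Purcell \cite{LP}.
They showed that the minimal number of tetrahedra in a hyperbolic surface
bundle is comparable to the translation length of its monodromy, with
constants depending on the genus of the fibre, and they conjectured an
analogue for Heegaard splittings. That conjecture would bound the number of
topologies of genus $g$ by $c(g)^N$, with no control of $c(g)$.

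In this paper the topologies are counted by their Heegaard genus, uniformly in
the genus. Let $\nu(N,g)$ be the number of closed connected oriented
$3$-manifolds, up to homeomorphism, which have a triangulation with at most $N$
tetrahedra and Heegaard genus at most $g$. We prove that {\it there are absolute
constants $c_1,c_2>0$ such that, for all large $N$ and all $1\le g\le N$,}
\begin{equation}
c_1\,(N+g\ln g)\ \le\ \ln\nu(N,g)\ \le\ c_2\,(N+g\ln g).
\label{main}
\end{equation}
This is the same form of growth as for maps on surfaces.

The upper bound is proved by encoding a manifold in $O(N+g\ln N)$ bits. We
sweep it by normal and almost normal surfaces and treat their parallel parts
as $I$-bundles, following \cite{Lack,LP}. We recover gluings by closing up
edges, as in \cite{DJ,BZ}. Three further steps make the constants independent
of $g$. A cell carried unchanged through many surfaces is recorded only once.
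The topology of the bundles is bounded in terms of $g$. Finally, the way the
bundles are glued is controlled by shortest arcs.

The sweep is constructed in Section 2. In Section 3 it is reduced to a
decomposition of size $O(N)$. Section 4 contains the code, the lower bound and
the application to (\ref{Z}). What remains open is discussed in Section 5.

\section{General construction}

A triangulation is any gluing of tetrahedra along faces which is a manifold.
All constants in $O(\cdot)$ are absolute. A neighbourhood of the dual graph is
a Heegaard handlebody, so the Heegaard genus is at most $N+1$. Since
$g\ln(N/g)\le N$, the upper bound in (\ref{main}) follows from
\begin{equation}
\ln\nu(N,g)=O\big(N+g\ln(N+1)\big).
\label{upper}
\end{equation}

A surface is {\it normal} if it meets the tetrahedra in triangles and
quadrilaterals. It is {\it almost normal} if this holds except for one
component, which is an octagon or two normal discs joined by an unknotted
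tube. A {\it compression body} $V$ is a connected manifold obtained by
attaching 1-handles to a ball, or to one side of a thickened closed surface
$\bd_-V$ with no sphere components. The rest of its boundary is $\bd_+V$. Put
\begin{equation}
\delta(V)=\chi(\bd_-V)-\chi(\bd_+V),\qquad\mbox{so that}\qquad
\chi(V)=\chi(\bd_-V)-\tfrac12\delta(V).
\label{delta}
\end{equation}
One has $\delta(V)\ge0$ unless $V$ is a ball.

A {\it generalized Heegaard splitting} is a family of disjoint connected
co-oriented surfaces of positive genus, called {\it thick} and {\it thin},
which cut the manifold into compression bodies. In each body $\bd_+V$ is thick
and $\bd_-V$ consists of thin surfaces. A body is either {\it lower}, if the
co-orientation points into it along $\bd_-V$ and out of it along $\bd_+V$, or
{\it upper}, if the opposite holds. The bodies can be ordered so that the
co-orientation always points from an earlier body to a later one. The
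splitting has genus $g$ if
\begin{equation}
\sum_{V\ {\rm lower}}\delta(V)=\sum_{V\ {\rm upper}}\delta(V)=2g-2 .
\label{genus}
\end{equation}

We use four known results. In them $M$ is closed, oriented, irreducible and
different from $S^3$, $RP^3$ and $L(3,1)$.

\medskip\noindent
1) The Matveev complexity of a closed manifold is at most the number of
tetrahedra in any triangulation and is additive under connected sum. For $M$
it equals the minimal number of tetrahedra \cite{Mat}. The Heegaard genus is
also additive \cite{Haken}.

\smallskip\noindent
2) A minimal triangulation of $M$ has one vertex, and its only normal sphere
is the link of this vertex \cite{JR}.

\smallskip\noindent
3) $M$ has a generalized splitting whose genus is the Heegaard genus of $M$,
with the following properties \cite{ST}. The thin surfaces are incompressible,
and so can be made normal. Each thick surface is a strongly irreducible
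Heegaard surface of the region between thin surfaces that contains it, $i.e.$
it has no two disjoint essential compressing discs on opposite sides.

\smallskip\noindent
4) In a triangulation as in 2), let $R$ be a connected irreducible submanifold,
not a ball, whose boundary is normal or empty. Then every strongly irreducible
Heegaard surface of $R$ is isotopic in $R$ to an almost normal one. The only
exception is a boundary-parallel surface in a product between two normally
parallel surfaces. This is the theorem of Rubinstein and Stocking
\cite{Rub,Stock} in the relative form due to Bachman \cite{Bach}; see also
\cite[Section 4]{LP} for products. It applies in particular when $R$ is a
compression body and the surface is a copy of $\bd_+R$.

\medskip
By 1), a manifold counted by $\nu(N,g)$ is a connected sum of at most $g$ prime
manifolds. Each of them is $S^2\times S^1$, $RP^3$, $\pm L(3,1)$, or a manifold
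$M_i$ as above, with $N_i$ tetrahedra and genus $g_i$. Here $\sum N_i\le N$ and
$\sum g_i\le g$, so there are $2^{O(N+g)}$ possible lists of these types and
numbers. It therefore suffices to prove (\ref{upper}) for irreducible $M$. From
now on $M$ has Heegaard genus $g$ and a minimal triangulation with $N$
tetrahedra.

Call a {\it slicing} a generalized splitting of genus $g$ with normal thin
surfaces and almost normal thick ones. A slicing exists by 3) and 4), after
boundary-parallel product regions are deleted.

Any slicing has at most $6N+g$ thick surfaces. Indeed, the thin surfaces cut a
tetrahedron into parts of which all but six lie between parallel discs. So all
but $6N$ of the regions between thin surfaces are $I$-bundles made of such
parts. The thick surface in such a region has no octagon, and is obtained by
adding a tube to one or two copies of a boundary component $F$. Its Euler
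characteristic is at most $\chi(F)-2$, so the two bodies of the region have
total $\delta\ge4$. By (\ref{genus}) there are fewer than $g$ such regions.
{\it We fix a slicing with the largest number of thick surfaces.}

Remove a small ball around the vertex, and count its boundary as a part of
$\bd_-V$ for the body $V$ containing it. Whenever we use $\delta(V)$ or the
topology of a compression body, this ball is put back.

Let $V$ be a body and $H=\bd_+V$. The tetrahedra meet $V$ in {\it pieces}, the
triangles meet it in {\it walls}, and the edges meet it in {\it segments}. A
wall is a polygon bounded alternately by normal arcs and by two or three
segments, which we call its {\it sides}. We add one extra wall to $V$ at the
exceptional component of $H$:

\medskip\noindent
a) for an octagon, the bigon between it and the segment of $V$ which joins two
of its corners on the same edge;

\noindent
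b) for a tube with $V$ outside it, the bigon between the tube and a segment
parallel to it;

\noindent
c) for a tube with $V$ inside it, the meridian disc of the tube.

\medskip\noindent
The bigons have one side and the meridian disc has none. After these cuts every
piece is a ball. It meets each face of its tetrahedron in at most one wall and
each edge in at most one segment. Thickening the pieces, walls and segments
decomposes $V$ into 0-, 1- and 2-handles, for which we keep the same names.

Now delete segments one at a time, as long as possible, by the following rule:
a segment is deleted when it is the only remaining side of some wall. Sides are
counted with multiplicity.

\stm{A}{Every segment which is not deleted joins $\bd_-V$ to $H$, and every
deleted segment has both ends on $H$. A piece or wall which meets a remaining
segment meets $\bd_-V$ in a single disc or arc. The remaining segments that it
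meets are those issuing from the corners of this disc or the ends of this arc.}

Let $E$ be the set of remaining segments. A wall with a side ending on $\bd_-V$
has a normal arc there, and hence two such sides. So every segment with an end
on $\bd_-V$ lies in $E$. The side of an extra bigon does not.

Let $V'$ be the union of the handles which meet $E$. No wall has exactly one
side in $E$. Hence, in a piece of $V'$, the walls and segments of $V'$ form a
subgraph of $K_4$ with all degrees at least 2. Here $K_4$ is the graph of faces
and edges of the tetrahedron. Such a subgraph divides the sphere into triangles
and quadrilaterals, so $\bd V'$ is normal.

Each deletion cancels a 2-handle against a 1-handle. Thus, up to isotopy, $V$
is obtained from $V'$ by adding 0- and 1-handles. It follows that each
component $W$ of $V'$ is a ball or a compression body with
$\bd_-W\subset\bd_-V$. In the second case the rest of $V$ is a compression body
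too. If $W$ is a ball, then by 2) it is the ball around the vertex with a
collar. Suppose that $W$ is neither a ball nor a product between normally
parallel surfaces. By 4) it contains an almost normal copy of $\bd_+W$. Add
this copy as a thick surface and $\bd_+W$ as a thin one. The result is a
slicing of the same genus with more thick surfaces, which is impossible. So
$V'$ is a collar of $\bd_-V$ made of parts between parallel discs, and this is
statement (A).

\section{Reduction to a decomposition of linear size}

Call a handle {\it plain} if it is a segment, a wall with two sides, or a piece
which lies between two parallel normal discs and is not touched by a tube. The
other handles form the {\it guts}. Each tetrahedron and each thick surface
accounts for a bounded number of guts handles. So there are $O(N)$ of them,
each with a bounded number of neighbours.

A connected component of the union of the plain handles of a body is an
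$I$-bundle over a compact surface, its {\it base} \cite{Lack}. We call it a
{\it bundle}. Its horizontal boundary lies in $\bd V$. Its vertical boundary is
a non-empty union of annuli, made of rectangles shared with the guts, so there
are $O(N)$ bundles. By (A) they are of two kinds. A {\it straight} bundle is a
product running from $\bd_-V$ to $H$. A {\it folded} bundle has all its
horizontal boundary in $H$, and all its segments are deleted. The number of
handles in a bundle may be enormous, and the purpose of this section is to make
it irrelevant.

Number the folded bundles $B_1,B_2,\dots$ of $V$ in the order in which their
first segments are deleted, and let $w_i$ be the wall used for this deletion.
The other sides of $w_i$ were deleted earlier, so they are not in $B_i$. Hence
$w_i$ is not a plain wall, and
\begin{equation}
\mbox{$w_i$ has exactly one side on $B_i$, and its other sides are on bundles
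$B_j$ with $j<i$.}
\label{free}
\end{equation}

We first fill the inessential holes of the folded bundles, as in the
generalised parallelity bundles of \cite{Lack}. Suppose that both boundary
circles of a vertical annulus of $B$ bound discs $D',D''$ in $H$, on the side
away from $B$. These discs are disjoint. Otherwise one would contain the other,
and the annulus together with the ring between the two circles would form a
closed surface. The bundle would lie inside this surface near one circle and
outside it near the other, whereas every closed surface separates a compression
body. So the annulus and the two discs bound a ball, which we call a
{\it plug}.

Since $H$ is not a sphere, two plugs are nested or disjoint. Take the maximal
ones among the plugs that do not contain the vertex, and add each to the
adjacent bundle, forgetting the handles inside it. The surviving folded bundles
are again $I$-bundles, over their bases with some holes capped. From now on $B$
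denotes such an enlarged bundle and $B^\circ$ the original one.

\stm{B}{If $B_i$ survives, then $w_i$ lies in no added plug. Hence
(\ref{free}) holds for the surviving bundles.}

Let $X$ be a plug added to $B_i$, with $X\cap H=D'\cup D''$. Every segment of
$X$ deleted before the first segment of $B_i$ has both ends in the same disc.
This follows by induction: going round the wall used for the deletion, we join
the two ends by arcs in $D'\cup D''$ and by earlier such segments. If $w_i$
were in $X$, the same argument would apply to its side on $B_i$. But that side
joins $D'$ to $D''$. This proves (B).

In particular the base of $B$ has $b\ge1$ boundary circles. Write its Euler
characteristic as $2-h-b$. Then $B$ is a handlebody of genus $\rho(B)=h+b-1$.
With the notation $x^+=\max(x,0)$, we have the following bound.

\stm{C}{In every body, $\ \sum_B\big(\rho(B)-11\big)^+\le\frac72\,\delta(V)$.}

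Call a vertical annulus {\it null} if its core is contractible in $V$. Cut $V$
along all null annuli, say $a$ of them, and attach 2-handles along both copies
of each. The result $V^*$ has Euler characteristic $\chi(V)+2a$, and there is a
map $V^*\to V$ which is the inclusion away from the 2-handles. The boundary of
$V^*$ consists of $\bd_-V$ and a surface $H^*$ with at most $2a+1$ components.

Write $V^*=B^*\cup X^*$, where $B^*$ is the union of the capped bundles. The
two parts meet along the non-null annuli. Let $\bd X^*=\bd_-V\cup U$. A sphere
in $U$ or in $\bd B^*$ contains no non-null annulus, so it is a component of
$H^*$. The numbers $s_U$ and $s_B$ of such spheres therefore satisfy
$s_U+s_B\le2a+1$.

Let $\kappa(B)$ be $(-\chi)^+$ of the capped bundle. A capped bundle with
$\chi>0$ has exactly $\chi$ boundary spheres. Hence
\[
\chi(B^*)\le s_B-\sum_B\kappa(B).
\]
The body $V$ is homotopy equivalent to a wedge of circles and of the components
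of $\bd_-V$, and $U$ is homologous to $\bd_-V$. So each component of $\bd_-V$
receives a map of non-zero degree from some non-spherical component of $U$. If
one component of $U$ maps in this way to several of them, their first
cohomologies inject into its own as mutually orthogonal symplectic subspaces.
Its genus is then at least the sum of their genera. It follows that
$\chi(U)\le2s_U+\chi(\bd_-V)$, and so $\chi(X^*)\le\chi(\bd_-V)+s_U$. Adding
the two inequalities and using (\ref{delta}), we get
\begin{equation}
\sum_B\kappa(B)\le\tfrac12\delta(V)+1 .
\label{kappa}
\end{equation}
By definition, $h$ plus the number of non-null annuli of $B$ is at most
$\kappa(B)+2$. It remains to count the null annuli.

Suppose first that both circles of a null annulus bound discs in $H$. Then
either the annulus bounds a plug containing the vertex, or one of the discs
contains the adjacent component of the horizontal boundary. The first case
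occurs at most once for a given bundle. The second occurs at most once for each
of the two components, because $H$ is not a sphere.

Every other null annulus has a boundary circle which is essential in $H$ and
bounds a disc in $V$. These circles fall into $d\le\frac32\delta(V)+1$ isotopy
classes. To see this, complete the discs to a system of pairwise non-parallel
discs which cut $V$ into balls and products. Unless $V$ is a solid torus, each
ball is adjacent to at least three discs, and counting Euler characteristics
gives $\delta(V)\ge2d/3$. In each class, all the circles except the two
outermost ones bound components of horizontal boundaries which lie in an
annulus of $H$. Such a component has at most two essential boundary circles. So
$B$ has at most $4+e(B)$ null annuli of this kind, where
$\sum_Be(B)\le2d\le3\delta(V)+2$.

Altogether $\rho(B)\le\kappa(B)+e(B)+8$. By (\ref{kappa}) the sum of
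$\kappa(B)+e(B)$ is at most $\frac72\delta(V)+3$, and (C) follows.

\medskip
Next we dispose of the straight bundles by contracting each of their fibres to
a point. This changes neither the homeomorphism type of $M$ nor that of any
other handle. After the contraction, $M$ is a union of {\it blocks}: the guts
handles outside the added plugs, the enlarged folded bundles, and the ball
around the vertex. We now describe the contacts between them.

The handles cut the surfaces of the slicing into polygonal {\it cells}, meeting
three at a vertex. (The extra walls subdivide a bounded number of cells per
thick surface, and each edge a bounded number of times. This affects only
constants.) Follow a cell through successive straight bundles, in both
directions and as far as possible. The result is a {\it column}, which the
contraction turns into one polygon. Call a column {\it marked} if one of its
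ends is on a guts handle, inside a plug or not, or on the ball around the
vertex. The marked columns have $O(N)$ edges in total.

Let an unmarked column $x$ be adjacent to a column $y$ on some surface. If $y$
enters a bundle, in either direction, then $x$ enters the same bundle, because
neighbouring plain handles belong to one bundle. This has two consequences.
First, adjacent unmarked columns begin and end together. They therefore form
compact connected surfaces, which we call {\it sheets}, and each sheet lies in
the horizontal boundaries of two of the original folded bundles. Second, each
edge of a marked column borders at most one sheet. So the boundaries of all the
sheets have $O(N)$ edges in total.

To cut the sheets into discs we use a metric. Give every cell with $n$ edges a
fixed smooth metric with the symmetries of the regular $n$-gon. We take it flat
in a collar of fixed width, with straight unit edges and angles $2\pi/3$. These
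metrics fit together smoothly, and we may take all identifications along fibres
to be isometries. Thus every sheet, and the base of every $B^\circ$, becomes a
Riemannian surface $F$ with boundary.

Let $\alpha(F)$ be a system of arcs of least total length which forms a basis
of $H_1(F,\bd F;{\mathbb Z}_2)$, as in \cite{EW}. None of these arcs is
homologous to a sum of shorter arcs. Hence each is a geodesic, and both its
halves are shortest paths from its midpoint to $\bd F$. The arcs are simple and
have disjoint interiors. Indeed, at a crossing one could exchange the two paths
to the boundary and round off the corners, writing an arc as a sum of two
shorter ones. So $\alpha(F)$ consists of $1-\chi(F)$ arcs and cuts $F$ into a
disc.

Cut every sheet $\Lambda$ along $\alpha(\Lambda)$, sliding the ends of the arcs
to the nearest vertices of $\bd\Lambda$. All contacts between blocks are now
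discs, which we call {\it faces}, and the boundary of each block $Y$ carries a
map. Let $|Y|$ be its number of edges.

\stm{D}{One has $\sum_Y|Y|=O(N)$. Each folded bundle $B$ has a complete system
of meridians which crosses the edges of its map at most $|B|^{O(1)}$ times.}

The contacts inside a body, the marked columns and the boundaries of the sheets
contribute $O(N)$ edges. The number of arcs in a sheet is less than its number
of boundary circles plus twice its genus. The total genus of the sheets is
$O(\sum_B\rho(B))$, which is $O(N)$ by (C). This proves the first claim.

Let $F$ be the base of $B^\circ$. The system $\alpha(F)$ has $O(|B|)$ arcs. Let
$\pi$ be a half of one of them, lifted to the horizontal boundary. It is a
shortest path there. The part of $\pi$ between its first and last points on a
given unit edge has length at most 1, so $\pi$ crosses this edge $O(1)$ times.
Hence the boundaries of the sheets cut $\pi$ into $O(|B|)$ parts.

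A part lying in a sheet $\Lambda$ is a shortest path in $\Lambda$, and so is
each half of an arc of $\alpha(\Lambda)$. Two shortest paths cross at most
twice, since otherwise we could exchange subpaths and obtain a shortest path
with a corner. So the lifts of $\alpha(F)$ cross the map on $\bd B$ at most
$|B|^{O(1)}$ times. Sliding the ends of the arcs does not affect this.

Finally, choose a forest of arcs of $\alpha(F)$ joining each capped hole to the
uncapped boundary. Slide the ends of the other arcs along this forest and round
the capped holes. We obtain $\rho(B)$ disjoint arcs in $F$ which cut the base
of $B$ into a disc. Each of them runs at most twice along each arc of
$\alpha(F)$ and each circle of $\bd F$. The vertical discs over them form the
required system of meridians, and (D) is proved.

\section{The counting and the genus expansion}

It remains to specify how the $O(N)$ faces are paired. A general pairing would
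need of order $N\ln N$ bits. We avoid this by building $M$ in a suitable order.
Let $m(Y)$ be the number of connected components of the region along which the
block $Y$ is attached to the earlier blocks.

\stm{E}{The blocks can be ordered so that $\sum_Y\big(m(Y)-1\big)\le g-1$.}

Take the bodies in their order. The ball around the vertex comes just before
its body if that is lower, and just after it if that is upper. Call a guts
handle {\it basal} if it meets $\bd_-V$. For the moment we undo the
contraction, and attach the straight bundles last in each body.

In an upper body, the surface $H$ is already present, and we attach:

\medskip\noindent
1) $w_1,B_1,w_2,B_2,\dots$, using the surviving bundles only. By (\ref{free}),
$w_i$ is attached along the whole of its rim except one side. Then $B_i$ is
attached along its horizontal boundary and the rectangle shared with $w_i$.

\noindent
2) The other guts walls. Each is attached along its whole rim or, if it is
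basal, along an arc of its rim, by (A).

\noindent
3) The guts pieces. Each is attached along its whole boundary or, if it is
basal, along the complement of a disc, by (A).

\medskip\noindent
In every case $m(Y)=1$. In a lower body, $\bd_-V$ is already present, and we
attach:

\medskip\noindent
1) The basal pieces and then the basal walls, each along a disc.

\noindent
2) The other guts pieces, with $m=0$, and then the other guts walls except the
$w_i$, each along two discs.

\noindent
3) $\dots,B_2,w_2,B_1,w_1$. By (\ref{free}), $B_i$ is attached along its
vertical boundary minus one rectangle, $i.e.$ along a disc and $b-1$ annuli.
Then $w_i$ is attached along a disc.

\medskip\noindent
Attaching a bundle in step 3) changes the Euler characteristic by $1-b-h$,
which is at most $1-m$. Every other block changes it by exactly $1-m$, and the
straight bundles do not change it. By (\ref{delta}), the sum of $m-1$ over a
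lower body is at most $\frac12\delta(V)$. Now (E) follows from (\ref{genus}).

The attaching regions contain no vertical rectangle of a straight bundle, so
the contraction does not affect them. Moreover, an edge in the interior of the
attaching region of $Y$ is surrounded by $Y$, taken once, and by earlier blocks
only.

Choose one face in each component of each attaching region, and call these
faces {\it seeds}. Go through the blocks in order, and through the faces of each
component starting from its seed, so that each new face shares an edge with a
previous one. When we reach a face which is not a seed, all the other faces
round that edge have already been glued. Its gluing is then forced: it is the
one which closes up the edge. We assign the edge to this face. No edge is
assigned twice.

Closing up an edge never joins two different components. So the seeds connect
all the blocks, and we can choose a spanning tree among them. By (E), at most
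$g$ seeds are left over. The code of $M$ consists of four parts.

\medskip\noindent
1) {\it The maps on the boundaries of the blocks}, listed in the order of a
traversal of the tree, with the tree gluings marked. A map of genus $\rho$ with
$n$ edges takes $O(n+\rho\ln n)$ bits. Indeed, it is given by a plane spanning
tree, the non-crossing pairing formed by a dual spanning tree, and the pairing
of the ends of the other $2\rho$ edges.

\smallskip\noindent
2) {\it The meridians of each folded bundle with $\rho>0$.} By a fixed rule,
turn its map into a one-vertex triangulation of $\bd B$: contract a spanning
tree, delete a dual spanning tree, and add diagonals. By (D), the $6\rho-3$
normal coordinates of the meridians are at most $|B|^{O(1)}$. They determine the
meridians up to isotopy and take $O(\rho\ln|B|)$ bits.

\smallskip\noindent
3) {\it The gluings of the left-over seeds}, at $O(\ln(N+1))$ bits each.

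\smallskip\noindent
4) {\it A mark on the assigned edge}, on both copies of each face which is not
a seed. This is one bit for each edge of each face.

\medskip
Parts 1) and 2) determine the blocks with their boundary maps, since every block
is a ball or a handlebody with known meridians. Parts 1) and 3) give the seeds.
The other gluings are found as follows. Start at a mark on an unglued face and
go round its edge, through the gluings already known, until another unglued
face is reached. If that face carries a mark at this edge, glue the two. This
step is always correct, because only the two copies of one face are marked at a
given edge. By the ordering above, some such step is available until all faces
are glued. The faces are discs, so the result is $M$ up to an oriented
homeomorphism.

By (C), (D) and (\ref{genus}), the length of the code is of order
\[
N+g\ln(N+1)+\sum_B\rho(B)\ln|B|
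\ \le\ N+g\ln(N+1)+11\sum_B|B|+14\,g\ln\max_B|B| .
\]
This is $O(N+g\ln(N+1))$, which proves (\ref{upper}) and the upper bound in
(\ref{main}).

\medskip
The lower bound comes from two families of examples.

\medskip\noindent
1) {\it Lens spaces.} If $p/q$ has the continued fraction $[a_1,\dots,a_k]$,
then $L(p,q)$ has a triangulation with at most $\sum a_i$ tetrahedra
\cite{Mat,LP}. There are $2^{N-2}$ such fractions with $\sum a_i=N$, and a lens
space arises from at most four of them. So $\nu(N,1)\ge2^{N-4}$.

\smallskip\noindent
2) {\it Graph manifolds.} Take a connected simple cubic graph with $n$
vertices. Put a copy of (pair of pants)$\,\times S^1$ at each vertex, and glue
the boundary tori along the edges, interchanging fibre and base. The manifold
has a triangulation with $O(n)$ tetrahedra, and hence Heegaard genus $O(n)$. It
determines the graph, by the uniqueness of the torus decomposition. There are
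$n^{n/2}e^{O(n)}$ such graphs \cite{Boll}. Taking $n$ to be a small multiple of
$g$, we get $\ln\nu(N,g)\ge c\,g\ln g-O(g)$ for $g\le N$, with an absolute
$c>0$.

\medskip\noindent
Since $g\le N$, a suitable weighted mean of these two inequalities is the lower
bound in (\ref{main}).

\medskip
Let us return to the model (\ref{Z}). Denote by $Z_g(\lambda)=\sum_Nz_{g,N}
\lambda^N$ the contribution of the manifolds of Heegaard genus $g$. Their
fundamental groups have $g$ generators, so $I\le\Delta^g$ for a finite gauge
group. The same bound holds for $SU_q(2)$ at the unitary root of unity
\cite{Gar}. Let $t(N)$ be the largest number of triangulations with $N$
tetrahedra that a single manifold has. Since $N_0\le4N$, eq.~(\ref{main}) gives
\begin{equation}
z_{g,N}\ \le\ t(N)\,\big(\Delta^4e^{c_2}\big)^{N}\,\Delta^{g}\,g^{\,c_2g}.
\label{zg}
\end{equation}
Symmetry factors and a weight for edges change only the base of the
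exponential.

Thus, if $t(N)$ is exponentially bounded, as was assumed in \cite{Boul}, all
the series $Z_g$ converge in one disc. In a smaller disc they satisfy
$|Z_g|\le{\rm const}\cdot\Delta^gg^{c_2g}$. No assumption is needed for the sum
which takes one minimal triangulation of each manifold. Its orders converge in
a common disc and obey the same bound. By the second family of examples, the
factorial growth in $g$ cannot be removed.

\section{Discussion}

Eq.~(\ref{main}) shows that the Heegaard genus does in three dimensions what
the genus does in two, as far as the number of topologies is concerned. Each
tetrahedron carries a bounded amount of topological information, and each
handle carries an amount of order $\ln g$. Superexponential growth in the
number of topologies sets in exactly when $g\gg N/\ln N$.

The same count applies to hyperbolic geometry. A closed hyperbolic manifold of
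volume at most $v$ and injectivity radius at least $\epsilon$ has a
triangulation with at most $c(\epsilon)v$ tetrahedra. So the number of such
manifolds of Heegaard genus at most $g$ is at most
$\exp(c'(\epsilon)v+c_2g\ln g)$.

Several questions are not settled here. The code describes a manifold and
forgets its triangulation, so it gives no bound on $t(N)$, even for the sphere.
The convergence of the full series $Z_g$ in (\ref{zg}) therefore remains
conditional. The expansion in the Betti number also remains open, since a
homology sphere can have large Heegaard genus. What (\ref{main}) shows is that
a superexponential number of topologies at fixed Betti number could come only
from manifolds with $g\gg N/\ln N$. Non-manifolds, which the model also
generates, have not been considered.

Finally, we have not determined the coefficient of $g\ln g$. The left-over
seeds alone would give the factor $N^g$, and all further factorial cost in our
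code comes from folded bundles of large genus. It would be interesting to know
whether that cost can be avoided, so that $\nu(N,g)\le c^Ng^{\,g}$.

\end{document}
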